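# A Short Proof of the Capacity Theorems for Single-Server Private Information Retrieval with Coded Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit single-server Private Information Retrieval (PIR) for a user who already holds one linear combination of $M$ of the server's $K$ messages. The demand may lie outside or inside the support of this combination, and the user may need to hide the demand alone or together with the support. Heidarzadeh, Kazemi, and Sprintson proved a capacity theorem for each of these four settings. We give a short, self-contained proof of all four theorems, over the same fields. The main step shows that designing a private protocol is equivalent to choosing one fixed function of the messages with a decoding property. A random permutation and rescaling of the messages then provides privacy in every setting. The functions needed are Vandermonde maps and plain sums, and each converse becomes a dimension count.

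## I. Introduction

Private Information Retrieval (PIR) asks how a user can fetch a message from a database without revealing which message it is. With one server and perfect privacy, nothing is better than downloading everything [1]. Kadhe *et al.* [2] showed that the cost drops if the user already knows some messages whose identities are hidden from the server.

Heidarzadeh, Kazemi, and Sprintson [3] considered a user who knows only one linear combination of such messages. Their main result consists of four theorems, summarized in Table I. Here $W$ is the index of the demand and $S$ is the support of the combination, with $|S|=M$. Lu and Jafar [4] later settled the one range left open in [3].

**Table I. The results of [3] and the fixed functions used here**

| Setting | Hidden | Model | Capacity | Fixed function |
|---|---|---|---|---|
| PIR-PCSI–I | $(W,S)$ | $W\notin S$ | $(K-M)^{-1}$ | Vandermonde map |
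| PIR-PCSI–II | $(W,S)$ | $W\in S$ | $(K-M+1)^{-1}$ (scalar-linear for all $M$; general for $M>\frac{K+1}{2}$) | Vandermonde map |
| PIR-CSI–I | $W$ | $W\notin S$ | $\lceil\frac{K}{M+1}\rceil^{-1}$ | Sums over a cover |
| PIR-CSI–II | $W$ | $W\in S$ | $1$ for $M=2,K$; otherwise $\frac12$ | One or two sums |

The proof in [3] builds four protocols, the last of which splits into four cases. It verifies privacy by counting minimum-weight codewords or by computing query probabilities case by case. Its converses are separate chains of entropy inequalities.

This work simplifies that proof in two ways. First, one protocol with one privacy argument covers all settings (Lemma 1). Second, every general converse follows from a one-line inequality (Lemma 2), and the scalar-linear converse from the choice of a column basis. In particular, the nested case analysis for PIR-CSI–II is replaced by finding four linearly independent vectors. The proofs of the four theorems use only elementary linear algebra and basic properties of entropy.

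The closest precedent for our reduction is due to Kadhe, Heidarzadeh, Sprintson, and Koyluoglu [5, Theorem 2]. For uncoded side information, they obtain a $W$-private protocol by randomly permuting the columns of a parity-check matrix of a locally recoverable code. We combine their permutation with random column multipliers, which appear in the Reed–Solomon protocols of [3]. The resulting group acts transitively on the user's possible inputs, and this fact alone handles both models and both privacy conditions. Symmetrization has also been used in multi-server PIR [6].

Several other ingredients come from earlier work, although we prove everything we use. The necessity half of Lemma 1 is the observation in [2, Proposition 1] and [3, Lemmas 1 and 2]. Our fixed functions are the answers of [3] with the randomness removed. The counting method of Lemma 2 is standard in index coding and is used for PIR in, e.g., [7]. The two converses for $W\notin S$ follow the index-coding approach of [2]. The contribution here is the common reduction and the shorter converses for $W\in S$.

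## II. Problem Setup and Formulation

### A. Basic Notation

Bold letters are random variables. We write $[n]=\{1,\dots,n\}$, $\mathbb F=\mathbb F_{q^l}$, and $L=l\log_2 q$. The unit vectors of $\mathbb F_q^K$ are $e_1,\dots,e_K$. For $v\in\mathbb F_q^K$ and $X\in\mathbb F^K$, we call $v\cdot X=\sum_i v_iX_i$ a *linear form*, with *support* $\{i:v_i\neq0\}$.

### B. Setup and Assumptions

The model is that of [3]. The server holds $\mathbf X=(\mathbf X_1,\dots,\mathbf X_K)$, uniform on $\mathbb F^K$. Thus any $r$ linearly independent forms in $\mathbf X$ have joint entropy $rL$.

The user wants $X_W$ and knows $Y=c\cdot X$, where $c\in\mathbb F_q^K$ has a support $S$ of size $M$. There are two models:

- **Model I:** $W\notin S$ and $1\le M\le K-1$.
- **Model II:** $W\in S$ and $2\le M\le K$.

The model and the parameters are public. We call a pair $\omega=(W,c)$ allowed by the model an *instance*, and write $\Omega$ for the set of instances. The support, the nonzero coefficients, and the demand are all drawn uniformly, so the user's instance is uniform on $\Omega$.

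### C. Privacy and Recoverability Conditions

A *protocol* generates a discrete random query $\mathbf Q$ from the instance. The instance and the query are jointly independent of $\mathbf X$. On receiving $Q$, the server returns $A=f_Q(X)$ for a deterministic function $f_Q$.

The *label* of an instance is the part to be hidden. It is $(W,S)$ in the PIR-PCSI problem and $W$ in the PIR-CSI problem. The suffix I or II indicates the model. We write $\Lambda$ for the set of labels. A protocol must meet two conditions:

- **Privacy:** the user's label is independent of $\mathbf Q$.
- **Recoverability:** $H(\mathbf X_{\mathbf W}\mid \mathbf A,\mathbf Q,\mathbf Y,\mathbf W,\mathbf c)=0$.

### D. Capacity and Scalar-Linear Capacity

The *rate* of a protocol is $L/H(\mathbf A)$. The *capacity* is the supremum of the rate over all protocols and all $q$ and $l$. A protocol is *scalar-linear* if each $f_Q$ is multiplication by a matrix, and the *scalar-linear capacity* is the supremum over such protocols. Our converse allows matrix entries in $\mathbb F$, while our constructions need only entries in $\mathbb F_q$.

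## III. Main Results

We first prove three lemmas shared by the four settings, and then state the theorems.

A function $f$ on $\mathbb F^K$ *serves* the instance $(W,c)$ if $f(X)$ and $c\cdot X$ determine $X_W$ for all $X\in\mathbb F^K$. A *template* is a function that serves at least one instance with each label.

**Lemma 1.** *Fix a setting and the parameters $q,l$.*

*(a) Every protocol yields a template $f$ with $H(f(\mathbf X))\le H(\mathbf A)$.*

*(b) Every template $f$ yields a protocol with $H(\mathbf A)=H(f(\mathbf X))$.*

*Both constructions preserve scalar-linearity.*

*Proof.* (a) Since $H(\mathbf A\mid\mathbf Q)\le H(\mathbf A)$, some query $Q$ of positive probability satisfies
$$H(f_Q(\mathbf X))=H(\mathbf A\mid \mathbf Q=Q)\le H(\mathbf A).$$
By privacy, for every label, some instance with that label has positive probability given $Q$. Given this instance and $Q$, the vector $\mathbf X$ is still uniform, so recoverability says that $f_Q$ serves the instance. Hence $f_Q$ is a template.

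(b) Let $G$ be the group of $K\times K$ monomial matrices over $\mathbb F_q$. Each $g\in G$ is given by $ge_i=d_ie_{\pi(i)}$ for a permutation $\pi$ and nonzero scalars $d_i$. It acts on instances by $g(W,c)=(\pi(W),gc)$, and it permutes the labels through $\pi$.

The action on $\Omega$ is transitive. To send $(W,c)$ to $(W',c')$, choose $\pi$ carrying $(W,S)$ to $(W',S')$ and set $d_i=c'_{\pi(i)}/c_i$ for $i\in S$. Consequently, exactly $|G|/|\Omega|$ elements of $G$ send any given instance to any other.

For each $\lambda\in\Lambda$, fix an instance $\omega_\lambda$ with label $\lambda$ that $f$ serves. For a user with instance $\omega=(W,c)$, the protocol runs as follows.

*Step 1:* The user draws $\lambda$ uniformly from $\Lambda$, draws $g$ uniformly from $\{g\in G:g\omega_\lambda=\omega\}$, and sends $Q=g$.

*Step 2:* The server returns $A=f(X')$, where $X'=g^{\mathsf T}X$.

*Step 3:* Write $(W_0,c_0)=g^{-1}\omega=\omega_\lambda$. The user knows $f(X')$ and $c_0\cdot X'=(gc_0)\cdot X=Y$. Since $f$ serves $\omega_\lambda$, these determine $X'_{W_0}=d_{W_0}X_W$, and hence $X_W$.

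To check privacy, note that a given pair $(\lambda,g)$ can arise only from the instance $g\omega_\lambda$. Its probability is therefore
$$\frac1{|\Omega|}\cdot\frac1{|\Lambda|}\cdot\frac{|\Omega|}{|G|}=\frac{1}{|\Lambda|\,|G|}.$$
Thus, given any query $g$, the draw $\lambda$ is uniform on $\Lambda$, and so is the user's label $g\lambda$. The label is therefore independent of the query.

Finally, $g^{\mathsf T}\mathbf X$ is uniform for every $g$, so $H(\mathbf A)=H(f(\mathbf X))$. If $f$ is scalar-linear, so is $X\mapsto f(g^{\mathsf T}X)$. ∎

By Lemma 1, it remains only to find the least entropy of a template. The next lemma gives lower bounds, and the one after it verifies constructions.

**Lemma 2.** *If $f(X)$ and $t$ linear forms together determine $r$ linearly independent forms, then $H(f(\mathbf X))\ge(r-t)L$.*

*Proof.* Subadditivity of entropy gives $rL\le H(f(\mathbf X))+tL$. ∎

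**Lemma 3.** *Suppose that $f(X)$ determines a form $v\cdot X$ with support $T$, and let $|S|=M$. Then $f$ serves an instance with demand $W$ and support $S$ in each of these cases:*

*(i) $W\notin S$ and $T=S\cup\{W\}$;*

*(ii) $W\in S$ and $T=S\setminus\{W\}$;*

*(iii) $W\in S$, $T=S$, and $q\ge3$.*

*Proof.* Obtain $c$ from $v$ by changing coordinate $W$ to $0$ in case (i), to $1$ in case (ii), and to a different nonzero value in case (iii). Then $c$ has support $S$, and $c\cdot X-v\cdot X=(c_W-v_W)X_W$ with $c_W\neq v_W$. ∎

### A. PIR-PCSI

The following are Theorems 1 and 2 of [3], together with the field sizes given there.

**Theorem 1.** *Let $1\le M\le K-1$. The capacity of PIR-PCSI–I is $(K-M)^{-1}$. A scalar-linear protocol attains it for every $q\ge K$ and $l\ge1$.*

**Theorem 2.** *Let $2\le M\le K$. The scalar-linear capacity of PIR-PCSI–II is $(K-M+1)^{-1}$, and it is attained for every $q\ge K$ and $l\ge1$. The capacity is at least this value, with equality when $M>\frac{K+1}{2}$.*

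**Remark 1.** For $2\le M\le\frac{K+1}{2}$, Lu and Jafar [4] showed that the capacity is $2/K$. This is not needed for Theorem 2, but the Appendix shows that it also follows quickly from Lemma 1.

### B. PIR-CSI

The following are Theorems 3 and 4 of [3], again with their field sizes.

**Theorem 3.** *Let $1\le M\le K-1$. The capacity of PIR-CSI–I is $\lceil\frac K{M+1}\rceil^{-1}$. A scalar-linear protocol attains it for every $q$ and $l$.*

**Theorem 4.** *Let $2\le M\le K$. The capacity of PIR-CSI–II is $1$ if $M\in\{2,K\}$, and $1/2$ otherwise. For every $l$, a scalar-linear protocol attains it whenever $q\ge3$, and also for $q=2$ if $M\le\frac K2+1$.*

## IV. Proof of Theorem 1

### A. Converse

**Lemma 4.** *Every PIR-PCSI–I template $f$ has $H(f(\mathbf X))\ge(K-M)L$.*

*Proof.* For each $W>M$, the template serves an instance with demand $W$ and support $[M]$. Hence $f(X)$ and $X_1,\dots,X_M$ determine all $K$ messages. Apply Lemma 2. ∎

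### B. Achievability

**Vandermonde Template:** For $q\ge K$, fix distinct $\alpha_1,\dots,\alpha_K\in\mathbb F_q$. With the convention $0^0=1$, let
$$f_n(X)=\Big(\sum_{j=1}^K\alpha_j^{\,i}X_j\Big)_{i=0}^{n-1}.$$
This function has $n$ output symbols, so $H(f_n(\mathbf X))\le nL$.

**Lemma 5.** *For every $T\subseteq[K]$ of size $K-n+1$, the value $f_n(X)$ determines a form with support $T$.*

*Proof.* The polynomial $p(x)=\prod_{j\notin T}(x-\alpha_j)$ has degree $n-1$. So $f_n(X)$ determines $\sum_jp(\alpha_j)X_j$, whose support is $T$. ∎

Take $n=K-M$. For any label $(W,S)$, apply Lemma 5 to $T=S\cup\{W\}$, and then Lemma 3(i). This shows that $f_{K-M}$ is a template and proves Theorem 1.

## V. Proof of Theorem 2

### A. Converse

**Lemma 6.** *A PIR-PCSI–II template $f$ has $H(f(\mathbf X))\ge(K-M+1)L$ if (a) $f$ is scalar-linear, or (b) $M>\frac{K+1}2$.*

*Proof.* (a) Write $f(X)=EX$, so that $H(f(\mathbf X))=L\operatorname{rank}E$. Suppose that $\operatorname{rank}E\le K-M$. Then some $M$-set $S$ avoids the indices of a column basis of $E$. The messages outside $S$ contribute to $E\mathbf X$ a vector that is uniform on the whole column space and independent of $\mathbf X_S=(\mathbf X_i)_{i\in S}$. Hence $E\mathbf X$ is independent of $\mathbf X_S$. Every instance $(W,c)$ with support $S$ then satisfies
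$$H(\mathbf X_W\mid E\mathbf X,\;c\cdot\mathbf X)=H(\mathbf X_W\mid c\cdot\mathbf X)=L,$$
because $W\in S$ and $M\ge2$. So $f$ serves no instance with support $S$, a contradiction.

(b) Put $n=K-M+1$. The hypothesis says that $n\le M-1$. For each $j\in[n]$, choose a served instance $(j,c_j)$ with support $[M-1]\cup\{M-1+j\}$. Consider the $M-1$ forms
$$c_j\cdot X\quad(1\le j\le n),\qquad X_i\quad(n<i\le M-1).$$
Together with $f(X)$, they determine $X_1,\dots,X_{M-1}$. Each $c_j\cdot X$ then yields $X_{M-1+j}$, so all $K$ messages are determined. Apply Lemma 2. ∎

### B. Achievability

Let $q\ge\max(K,3)$ and $n=K-M+1$. For any label $(W,S)$, apply Lemma 5 to $T=S$, and then Lemma 3(iii). This shows that $f_{K-M+1}$ is a template.

The only remaining case with $q\ge K$ is $q=K=M=2$. There $f(X)=X_1$ is a template, since $X_1$ and $Y$ determine both messages. This proves Theorem 2.

## VI. Proof of Theorem 3

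### A. Converse

**Lemma 7.** *Every PIR-CSI–I template $f$ has $H(f(\mathbf X))\ge\lceil\frac K{M+1}\rceil L$.*

*Proof.* We use the greedy procedure of [2]. Start with $f(X)$ and no known messages. While some $X_W$ is unknown, take a served instance with demand $W$, reveal the unknown messages in its support, and decode $X_W$.

Each round adds at most $M+1$ known messages, so the number of rounds is $n\ge\lceil\frac K{M+1}\rceil$. Exactly one message per round is decoded rather than revealed. Thus $f(X)$ and $K-n$ revealed messages determine all $K$ messages. Apply Lemma 2. ∎

### B. Achievability

For $T\subseteq[K]$, write $\sigma_T=\sum_{i\in T}X_i$.

**Covering Template:** Cover $[K]$ by $n=\lceil\frac K{M+1}\rceil$ subsets $T_1,\dots,T_n$ of size exactly $M+1$, allowing overlaps. Let $f(X)=(\sigma_{T_1},\dots,\sigma_{T_n})$.

Every $W$ lies in some $T_i$, and Lemma 3(i) applies with $S=T_i\setminus\{W\}$. So $f$ is a template of entropy at most $nL$, which proves Theorem 3.

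## VII. Proof of Theorem 4

### A. Converse

**Lemma 8.** *Every PIR-CSI–II template $f$ has $H(f(\mathbf X))\ge L$. If $3\le M\le K-1$, then $H(f(\mathbf X))\ge2L$.*

*Proof.* For each $i\in[K]$, choose a served instance $(i,c_i)$, with support $S_i\ni i$. Since $M\ge2$, the vectors $e_1,c_1$ are linearly independent. Lemma 2 with $r=2$ and $t=1$ gives the first bound.

Now let $3\le M\le K-1$. We claim that
$$S_k\setminus\{k\}\not\subseteq S_i\quad\text{for some } i,k.\tag{1}$$
Otherwise $T=\bigcap_iS_i$ contains every $S_k\setminus\{k\}$. The sets $S_i$ cover $[K]$ and have size $M<K$, so they are not all equal, and $|T|\le M-1$. Hence $T=S_k\setminus\{k\}$ for every $k$. This makes $T$ a nonempty set that contains no $k$, which is impossible.

Fix $i,k$ as in (1), and note that $i\ne k$. Since $M\ge3$, the vector $c_i$ has a nonzero coordinate outside $\{i,k\}$. By (1), the vector $c_k$ has a nonzero coordinate at which $e_i,e_k,c_i$ all vanish. So $e_i,e_k,c_i,c_k$ are linearly independent. The four corresponding forms are determined by $f(X)$, $c_i\cdot X$, and $c_k\cdot X$. Apply Lemma 2 with $r=4$ and $t=2$. ∎

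### B. Achievability

**Sum Templates:** One or two sums suffice.

*Case 1: $M=2$.* Take $f(X)=X_1$. It serves every instance with $W=1$. For $W\ne1$, use Lemma 3(ii) with $S=\{1,W\}$.

*Case 2: $3\le M\le\frac K2+1$.* Take $f(X)=(\sigma_{T_1},\sigma_{T_2})$ for two disjoint $(M-1)$-sets. Every $W$ lies outside some $T_i$. Use Lemma 3(ii) with $S=T_i\cup\{W\}$.

*Case 3: $\frac K2+1<M\le K$ and $q\ge3$.* Cover $[K]$ by $M$-sets, using one set if $M=K$ and two otherwise, and let $f$ list their sums. Every $W$ lies in one of these sets. Use Lemma 3(iii) with that set as $S$.

In each case the number of output symbols matches Lemma 8, which proves Theorem 4.

**Example 1.** Let $K=6$, $M=3$, and $q=3$, with template $f(X)=(X_1+X_2,\;X_3+X_4)$. A user wants $X_1$ and knows $Y=2X_1+X_2+2X_3$. Suppose the user draws $\lambda=3$, for which $\omega_3=(3,\;e_1+e_2+e_3)$. One admissible $g$ gives $X'=(X_2,2X_3,2X_1,X_5,X_4,2X_6)$. The answer is $(X_2+2X_3,\;2X_1+X_5)$, and subtracting its first entry from $Y$ gives $2X_1$.

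**Remark 2.** The protocols of [3] for this setting use the mixing probabilities $\frac1K$, $\frac{2M-2}K$, and $\frac{2M-K}K$, each verified by a separate calculation. Here they arise automatically. They are the probabilities that the uniform draw $\lambda$ lies in $\{1\}$ in Case 1, in $T_1\cup T_2$ in Case 2, and in both covering sets in Case 3.

## VIII. Conclusion and Future Work

The decoding conditions shown in [3] to be necessary for privacy are also sufficient, at no cost in download. This reduces all four capacity theorems to short statements about a single function.

Lemma 1 holds for each fixed $q$ and $l$, and it allows nonlinear functions. The dependence of the PIR-PCSI capacities on the field, studied in [4], is therefore a question about templates alone. Finding the best templates over small fields is a natural next step.

## Appendix: The Remaining Range of PIR-PCSI–II

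We recover the value $2/K$ of [4, Theorem 1] for $2\le M\le\frac{K+1}2$. The result and the idea of downloading half of every message are due to Lu and Jafar.

*Converse.* Let $f$ be a template, and put $m=2(M-1)\le K$. For each $j\in[M-1]$, choose a served instance $(j,c_j)$ with support $[M-1]\cup\{M-1+j\}$. As in Lemma 6(b), $f(X)$ and the $M-1$ forms $c_j\cdot X$ determine $X_1,\dots,X_m$. The same argument applies to any $m$-set $T$, so $H(\mathbf X_T\mid f(\mathbf X))\le mL/2$.

Han's inequality [8, Theorem 17.6.1] states that, for random variables $\mathbf Z_1,\dots,\mathbf Z_K$ and $1\le m\le K$, the quantity $H(\mathbf Z_{[K]})/K$ is at most the average of $H(\mathbf Z_T)/m$ over all $m$-sets $T$. Applying it conditionally on each value of $f(\mathbf X)$ gives $H(\mathbf X\mid f(\mathbf X))\le KL/2$. Hence $H(f(\mathbf X))\ge KL/2$.

*Achievability.* Take $q=4$, $l=1$, and $\gamma\in\mathbb F_4\setminus\mathbb F_2$. The trace $\tau(x)=x+x^2$ is an additive map onto $\mathbb F_2$ with kernel $\mathbb F_2$. Let $f(X)=(\tau(X_1),\dots,\tau(X_K))$, which has entropy $K=KL/2$ bits.

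Given a label $(W,S)$, set $c_W=\gamma$, $c_i=1$ for $i\in S\setminus\{W\}$, and $c_i=0$ elsewhere. Then $f(X)$ and $\tau(c\cdot X)$ determine $\tau(X_W)$ and $\tau(\gamma X_W)$. These determine $X_W$, because $\mathbb F_2\cap\gamma^{-1}\mathbb F_2=\{0\}$. So $f$ is a template, and Lemma 1 gives capacity $2/K$. ∎

## References

Statement numbers for [2]–[5] refer to the arXiv versions.

[1] B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, "Private information retrieval," in *Proc. IEEE FOCS*, 1995.

[2] S. Kadhe, B. Garcia, A. Heidarzadeh, S. El Rouayheb, and A. Sprintson, "Private information retrieval with side information," *IEEE Trans. Inf. Theory*, 2020; arXiv:1709.00112.

[3] A. Heidarzadeh, F. Kazemi, and A. Sprintson, "The role of coded side information in single-server private information retrieval," *IEEE Trans. Inf. Theory*, 2021; arXiv:1910.07612.

[4] Y. Lu and S. A. Jafar, "On single server private information retrieval with private coded side information," *IEEE Trans. Inf. Theory*, 2023; arXiv:2202.07693.

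[5] S. Kadhe, A. Heidarzadeh, A. Sprintson, and O. O. Koyluoglu, "On an equivalence between single-server PIR with side information and locally recoverable codes," arXiv:1907.00598, 2019.

[6] C. Tian, H. Sun, and J. Chen, "Capacity-achieving private information retrieval codes with optimal message size and upload cost," *IEEE Trans. Inf. Theory*, vol. 65, no. 11, 2019.

[7] A. Heidarzadeh and A. Sprintson, "The role of reusable and single-use side information in private information retrieval," arXiv:2201.11605, 2022.

[8] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
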